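# Absence of spin-glass order in the Kotliar–Anderson–Stein chain at the marginal decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising chain with independent centered Gaussian couplings of size $|x-y|^{-\alpha}$. It has been known since the 1980s that this spin glass does not order if $\alpha>1$. We settle the marginal case $\alpha=1$, the analogue of the inverse-square ferromagnet. At every positive temperature the overlap of two replicas tends to zero, the Edwards–Anderson parameter vanishes, and boundary conditions are forgotten in the bulk. Order nevertheless persists up to lengths that grow faster than any power of the inverse temperature.

## 1. Introduction

A basic question about a one-dimensional system is how slowly its interactions must decay for order to survive at positive temperature. The borderline decay is usually the hardest case. For the ferromagnetic chain with couplings $|x-y|^{-s}$, Dyson [6] proved order for $1<s<2$. At $s=2$, a domain wall in a system of length $L$ has energy and entropy both of order $\log L$ [21], and Fröhlich and Spencer [8] showed that energy wins at low temperature.

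The spin-glass version of this chain was introduced by Kotliar, Anderson and Stein [12], and it has become a standard substitute for the Edwards–Anderson model. Its couplings are independent and centered, with standard deviation $|x-y|^{-\alpha}$, $\alpha>1/2$. The role of the lower critical dimension is played by $\alpha=1$.

For $\alpha>1$, the interaction between two half-lines has finite variance. Absence of a phase transition was proven in this range by van Enter and van Hemmen [7] and by Campanino, Olivieri and van Enter [4]. Fröhlich and Zegarliński [9] treated every $\alpha>1/2$ at high temperature.

At $\alpha=1$, the interaction of an interval of length $L$ with its complement has variance of order $\log L$. Reversing the spins of the interval in an equilibrium configuration then costs a multiple of $\log L$ on average, just as in the ferromagnet. This case has been discussed through renormalization and simulations [12, 14, 16]. To our knowledge, the question of order at low temperature has remained open.

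We prove that, unlike the ferromagnet, *the marginal spin glass does not order at any positive temperature* (Theorems 3.1–3.3). We also show that the length at which order is lost exceeds every power of the inverse temperature (Theorem 3.4).

Theorem 3.4 draws on the work of Berger and Toninelli [3] on the hierarchical pinning model with correlated Gaussian disorder. They decouple blocks at an explicit price, by a Gaussian interpolation of fractional moments in which a quadratic term compensates for the correlations. In the marginal case they then use a change of measure, going back to [11], that gives the same weight to every scale.

Our proof of absence of order has a similar outline. Decoupling a block has a price proportional to the number of scales it contains. We construct a shift of the disorder, spread evenly over these scales, whose effect is also proportional to their number but whose cost tends to zero. This shows that distant spins have no influence on two-point functions.

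It follows that the logarithmic energy of a wall is due to local thermal fluctuations. Once these are integrated out, a wall costs $o(\log L)$, and entropy wins. The compensated interpolation itself, applied to two replicas, yields the lower bound on the ordering length.

Other ingredients also have ancestors. Comparing bulk fluctuations with a boundary term is the method of Aizenman and Wehr [1], used for spin glasses in [2]. The energy–entropy argument is due to Thouless [21], and was made rigorous for ferromagnets by Simon and Sokal [19]. Conditioning on a sparse set of spins is familiar from inference problems [15].

The paper is organized as follows.

- Section 2 defines the model and Section 3 states the results.
- Section 4 studies the influence of the boundary of a block.
- Section 5 estimates the cost of a domain wall, and Section 6 completes the proof of absence of order.
- Section 7 bounds the ordering length from below.
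- Appendix A contains a deterministic estimate.

## 2. Model and preliminaries

### 2.1. The marginal chain

We absorb the inverse temperature $\beta>0$ into the couplings. Thus the $J_{xy}$, indexed by pairs of distinct integers, are independent centered Gaussian variables with variance
$$w_{xy}=\beta^2|x-y|^{-2}.$$
Their expectation is denoted by $\mathbb E$.

Given $h\in\mathbb R$ and a deterministic boundary condition $\xi\in\{-1,0,1\}^{\mathbb Z}$, the Gibbs measure $\langle\cdot\rangle^\xi_{N,h}$ on $\Lambda_N=\{1,\dots,N\}$ gives to $\sigma\in\{\pm1\}^{\Lambda_N}$ a weight proportional to
$$\exp\Big(\sum_{1\le x<y\le N}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda_N}\sigma_x\Big(h+\sum_{y\notin\Lambda_N}J_{xy}\xi_y\Big)\Big).$$
The free boundary condition is $\xi=0$. The periodic one, $\xi=\mathrm{per}$, is obtained from it by measuring $|x-y|$ on the cycle of length $N$.

The same bracket denotes the average over two independent samples $\sigma,\sigma'$. We write $\sigma_S=\prod_{x\in S}\sigma_x$ and
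$$q_I=\frac1{|I|}\sum_{x\in I}\sigma_x\sigma'_x,\qquad q_N=q_{\Lambda_N}.$$
All intervals are intervals of integers.

### 2.2. A block in arbitrary surroundings

A *system* consists of the following data.

- A finite interval $B$ and a finite set $O$ of exterior sites.
- Independent centered Gaussian couplings $J_e$, indexed by the pairs $e\subset B\cup O$ that meet $B$. Their variances are $w_{xy}=\beta^2|x-y|^{-2}$ inside $B$, and
$$\sum_{y\in O}w_{xy}\le\frac{4\beta^2}{\operatorname{dist}(x,\mathbb Z\setminus B)},\qquad x\in B.$$
- A number $p\le3$ of copies $\sigma^1,\dots,\sigma^p$, with values in $\{\pm1\}$ on $B$ and in $\{-1,0,1\}$ on $O$.
- A probability $\mu$ on the exterior values of these copies, possibly random but independent of the $J_e$.

The Gibbs measure of the system is proportional to
$$\mu(\sigma^1_{|O},\dots,\sigma^p_{|O})\exp\Big(\sum_{a=1}^p\sum_eJ_e\sigma^a_e\Big).$$
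We write $\langle\cdot\rangle$ for its average and $\mathbf E=\mathbb E\langle\cdot\rangle$. The free measure on $B$ in zero field is denoted by $\langle\cdot\rangle_B$.

At $h=0$, every interval $B\subset\Lambda_N$ defines a system, provided that $|B|\le N/2$ in the periodic case. The boundary field is represented by one exterior site, and the couplings that do not meet $B$ go into $\mu$. We still have a system if fields, or interactions between the copies, are added outside $B$.

For an interval $I\subset B$, let $Z_I^\sigma$ and $\langle\cdot\rangle_I^\sigma$ be the partition function and Gibbs measure of spins $s\in\{\pm1\}^I$ with boundary condition $\sigma$. They involve all the couplings that meet $I$. Let $Z_I$ be the free partition function.

Let $\mathcal F_I$ be generated by $\mu$, the couplings, and all copies outside $I$. Given $\mathcal F_I$, the copies are independent in $I$, with laws $\langle\cdot\rangle_I^{\sigma^a}$. For $1\le r\le L$ we set
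$$m^L_{x,r}(\sigma)=\langle s_xs_{x+r}\rangle^\sigma_{[x-L,x+L]}.$$

### 2.3. Spatial averages

In Sections 4 and 5 we fix an arbitrary sequence of systems with $|B|\to\infty$, and we take limits along a fixed free ultrafilter. For uniformly bounded numbers $f_z$, put
$$\operatorname{Av}_z f_z=\lim\frac1{|B|}\sum_{z\in B}f_z .$$
Sites within a bounded distance of the ends of $B$ may be ignored, so $\operatorname{Av}_z$ is shift invariant.

Suppose that $(\zeta_z)$ is a real random field, uniformly bounded in $L^2$. Then $k\mapsto\operatorname{Av}_z\mathbf E[\zeta_z\zeta_{z+k}]$ is positive definite. By Herglotz's theorem there is a finite measure $\rho$ on $[0,2\pi)$ such that, for every finitely supported real $K$,
$$\operatorname{Av}_z\mathbf E\Big[\Big(\sum_kK(k)\zeta_{z+k}\Big)^2\Big]=\int\Big|\sum_kK(k)e^{ikt}\Big|^2\rho(dt).\tag{2.1}$$

### 2.4. Standard inequalities

Let $\mathrm H$ denote relative entropy. We use the entropy inequality
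$$\int f\,d\nu\le \mathrm H(\nu|\pi)+\log\int e^f d\pi,\tag{2.2}$$
and the following facts about the standard Gaussian measure $\gamma$ (see [13]). If $f$ is $\kappa$-Lipschitz, then
$$\gamma\Big(f\ge\int f\,d\gamma+s\Big)\le e^{-s^2/2\kappa^2},\qquad \int f\,d\nu-\int f\,d\gamma\le\kappa\sqrt{2\mathrm H(\nu|\gamma)}.\tag{2.3}$$
The Poincaré and logarithmic Sobolev inequalities read
$$\operatorname{Var}_\gamma f\le\int|\nabla f|^2d\gamma,\qquad 2\mathrm H(\nu|\gamma)\le\int|\nabla u|^2d\nu\quad\text{if }d\nu\propto e^ud\gamma.\tag{2.4}$$

## 3. Main results

Our first result excludes spin-glass order at all temperatures.

**Theorem 3.1.** *For every $\beta>0$ and $\varepsilon>0$ there are $c,C,h_0>0$ such that, for all $N$, all $|h|\le h_0$ and all boundary conditions $\xi$, including the periodic one,*
$$\mathbb E\big\langle\mathbf 1_{\{|q_N|\ge\varepsilon\}}\big\rangle^\xi_{N,h}\le Ce^{-cN}.$$
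*In particular $\mathbb E\langle q_N^2\rangle^\xi_{N,0}\to0$, and the Edwards–Anderson parameter vanishes:*
$$\lim_{h\to0}\ \limsup_{N\to\infty}\ \sup_\xi\ \frac1N\sum_{x\in\Lambda_N}\mathbb E\big[(\langle\sigma_x\rangle^\xi_{N,h})^2\big]=0.$$

Boundary conditions are forgotten in the bulk by all local observables.

**Theorem 3.2.** *For every $\beta>0$ and every finite non-empty $S\subset\mathbb Z$,*
$$\lim_{N\to\infty}\ \sup_{\xi\in\{-1,0,1\}^{\mathbb Z}}\ \frac1N\sum_{x:\,S+x\subset\Lambda_N}\mathbb E\big|\langle\sigma_{S+x}\rangle^\xi_{N,0}-\langle\sigma_{S+x}\rangle^0_{N,0}\big|=0.$$

It is essential that $\xi$ does not depend on the couplings. Since these are not absolutely summable, the model also has the exotic Gibbs states of Gandolfi, Newman and Stein [10], at every temperature.

With periodic boundary conditions no spatial average is needed.

**Theorem 3.3.** *For every $\beta>0$,*
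$$\lim_{r\to\infty}\ \sup_{N\ge2r}\ \mathbb E\big[(\langle\sigma_1\sigma_{1+r}\rangle^{\mathrm{per}}_{N,0})^2\big]=0.$$

At low temperature, however, order is lost only at very large distances.

**Theorem 3.4.** *There are absolute constants $C,\beta_0$ such that, for $\beta\ge\beta_0$ and all $N,h,\xi$,*
$$\mathbb E\langle|q_N|\rangle^\xi_{N,h}\ge1-C\Big(1+\frac{\log N}{\log\beta}\Big)\sqrt{\frac{\log\log\beta}{\log\beta}}.$$
*In particular, for any $a<3/2$, the left side tends to $1$ as $\beta\to\infty$, uniformly in $N\le\exp((\log\beta)^a)$.*

**Remark 3.5.** We obtain no rate of decay in Theorem 3.3, and we do not prove that the spin-glass susceptibility is finite. The Gaussian law of the couplings is used throughout.

## 4. Study of the boundary influence

Let $\sigma$ be one of the copies in a sequence of systems with $p\le2$, and define
$$a_r(L)=\operatorname{Av}_x\mathbf E\Big[\big(m^L_{x,r}(\sigma)-\langle\sigma_x\sigma_{x+r}\rangle_B\big)^2\Big].$$
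This is non-increasing in $L$, because $m^L_{x,r}(\sigma)$ is the conditional expectation of $\sigma_x\sigma_{x+r}$ given $\mathcal F_{[x-L,x+L]}$. The aim of this section is the following.

**Proposition 4.1.** *For every $r\ge1$, $a_r(L)\to0$ as $L\to\infty$.*

### 4.1. Decoupling a block

For an interval $I\subset B$, let $\partial I$ be the set of pairs with exactly one point in $I$. A site of $I$ at distance $d$ from $\mathbb Z\setminus I$ contributes at most $8\beta^2/d$ to their total variance. Hence
$$V_I:=\sum_{e\in\partial I}w_e\le16\beta^2(1+\log|I|).\tag{4.1}$$
The next lemma bounds the price of decoupling from both sides, even though the boundary condition is correlated with the couplings.

**Lemma 4.2.** *For any copy $\sigma$ in any system, $Y=\log(Z^\sigma_I/Z_I)$ satisfies $\mathbf E[Y^2]^{1/2}\le37V_I+2$.*

*Proof.* Let $\langle\cdot\rangle_0$ be the Gibbs measure with the couplings of $\partial I$ removed, and let $\mathbf E_0=\mathbb E\langle\cdot\rangle_0$. Under $\mathbf E_0$ the removed couplings are independent of everything else.

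Put $W=\sum_a\sum_{e\in\partial I}J_e\sigma^a_e$. By Jensen's inequality, the density of $\mathbf E$ with respect to $\mathbf E_0$ is
$$D=e^W/\langle e^W\rangle_0\le e^{W-\langle W\rangle_0}.$$
Given the spins, $\mu$ and the other couplings, the last exponent is a centered Gaussian variable of variance at most $36V_I$. So $\mathbf E_0[D^2]\le e^{72V_I}$.

Next, $e^Y$ is the free Gibbs average in $I$ of $e^{W'(s)}$, where $W'(s)$ is the interaction of $s$ with $\sigma$ across $\partial I$. Under $\mathbf E_0$ this interaction is conditionally centered Gaussian, with variance at most $V_I$. Convexity of $t\mapsto t^{\pm2}$ gives $\mathbf E_0[e^{\pm2Y}]\le e^{2V_I}$.

By Cauchy–Schwarz, $\mathbf E[e^{\pm Y}]\le e^{37V_I}$. Thus $|Y|\ge37V_I+t$ has probability at most $2e^{-t}$, and the claim follows. ∎

### 4.2. Change of measure, proof of Proposition 4.1

Add to the system a copy $\sigma'$ whose exterior spins are $0$. Given the couplings, it is independent of the other copies and has law $\langle\cdot\rangle_B$. Fix $r$ and write
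$$e_x=\{x,x+r\},\qquad d_x=\sigma_{e_x}-\sigma'_{e_x}.$$
For $\ell>r$, let $K(k)=1/k$ if $\ell\le|k|\le\ell^2$, and $K(k)=0$ otherwise. We shift each coupling $J_{e_{z+k}}$ infinitesimally in the direction $K(k)d_{z+k}$, and measure the effect on
$$X=\log Z_I^\sigma-\log Z_I^{\sigma'},\qquad I=[z,z+L],\quad L=\ell^2+r.$$

The logarithmic derivative of the Gibbs probability with respect to $J_e$ is $\sum_a(\sigma^a_e-\langle\sigma^a_e\rangle)$. Gaussian integration by parts therefore gives
$$\mathbf E\Big[d_x\frac{\partial X}{\partial J_{e_x}}\Big]=\mathbf E[X\zeta_x],\qquad \zeta_x=d_x\Big(\frac{r^2}{\beta^2}J_{e_x}-\sum_a\big(\sigma^a_{e_x}-\langle\sigma^a_{e_x}\rangle\big)\Big).\tag{4.2}$$
The field $\zeta$ is uniformly bounded in $L^2$, and it depends neither on $z$ nor on $\ell$.

For $k\le-\ell$, the pair $e_{z+k}$ is disjoint from $I$, and the derivative in (4.2) vanishes. For $\ell\le k\le\ell^2$, the pair lies in $I$, and the derivative equals $\mathbf E[d_{z+k}|\mathcal F_I]$. Summing (4.2) against $K$ yields
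$$\sum_{k=\ell}^{\ell^2}\frac1k\,\mathbf E\big[\mathbf E[d_{z+k}|\mathcal F_I]^2\big]=\mathbf E\Big[X\sum_kK(k)\zeta_{z+k}\Big].\tag{4.3}$$

For $x\in I$ we have $I\subset[x-L,x+L]$. Two applications of Jensen's inequality, the second one to average over $\sigma'$, give
$$\mathbf E\big[\mathbf E[d_x|\mathcal F_I]^2\big]\ge\mathbf E\big[(m^L_{x,r}(\sigma)-m^L_{x,r}(\sigma'))^2\big]\ge\mathbf E\big[(m^L_{x,r}(\sigma)-\langle\sigma_{e_x}\rangle_B)^2\big].$$
So the average over $z$ of the left side of (4.3) is at least $a_r(L)\log\ell$.

On the right side, Lemma 4.2 and (4.1) give $\mathbf E[X^2]^{1/2}\le C(\beta)\log\ell$. We apply Cauchy–Schwarz and (2.1), and cancel $\log\ell$:
$$a_r(\ell^2+r)\le2C(\beta)\Big(\int\Big|\sum_{k=\ell}^{\ell^2}\frac{\sin kt}{k}\Big|^2\rho(dt)\Big)^{1/2}.$$
The finite measure $\rho$ does not depend on $\ell$. The series $\sum_k\sin(kt)/k$ converges for every $t$, and its partial sums are uniformly bounded. By dominated convergence the right side tends to $0$ as $\ell\to\infty$. ∎

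## 5. The cost of a domain wall

In this section the Gibbs measure is the free one, $\langle\cdot\rangle=\langle\cdot\rangle_B$. Define
$$c(r)=\operatorname{Av}_x\mathbb E\big[\langle\sigma_x\sigma_{x+r}\rangle^2\big],\qquad Q(n)=\operatorname{Av}_z\mathbb E\langle q^2_{(z,z+n]}\rangle=\frac1{n^2}\sum_{i,j=1}^nc(i-j).$$
By convexity $Q(2n)\le Q(n)$, so $Q(2^j)$ decreases to a limit $Q_\infty$.

**Proposition 5.1.** *$Q_\infty=0$.*

### 5.1. An entropy estimate

Let $U\subset B$ and let $F\subset B$ be an interval. Let $P$ be the Gibbs law of the restriction $\sigma_{|U}$, and $P^F$ its image when the spins in $F$ are reversed. Put
$$\Phi(F,U)=\sum_{e\in\partial F}w_e\,\mathbf E\Big[\big(\langle\sigma_e\mid\sigma_{|U}\rangle-\langle\sigma_e\rangle\big)^2\Big].$$

**Lemma 5.2.** $\ \mathbb E\,\mathrm H(P^F|P)\le4\sqrt{V_F\,\Phi(F,U)}$.

*Proof.* Fix the couplings outside $\partial F$. Write $J_e=\sqrt{w_e}\,g_e$ for $e\in\partial F$, so that $g$ has law $\gamma$, and write $P=P_g$. Reversing the spins in $F$ amounts to reversing these couplings, so $P_g^F=P_{-g}$.

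Let $u_\eta(g)=\log P_g(\eta)$. Since the reversal is an involution,
$$\mathrm H(P^F_g|P_g)=\mathrm H(P_g|P_g^F)=\sum_\eta P_g(\eta)\big(u_\eta(g)-u_\eta(-g)\big).$$
We have
$$\frac{\partial u_\eta}{\partial g_e}=\sqrt{w_e}\,\big(\langle\sigma_e\mid\sigma_{|U}=\eta\rangle-\langle\sigma_e\rangle\big).$$
Hence $u_\eta(g)-u_\eta(-g)$ is $4\sqrt{V_F}$-Lipschitz, and it has mean zero under $\gamma$.

The conditional law of $g$ given $\sigma_{|U}=\eta$ is $d\nu_\eta\propto e^{u_\eta}d\gamma$. By (2.3) and (2.4),
$$\int\big(u_\eta(g)-u_\eta(-g)\big)\,d\nu_\eta\le4\sqrt{V_F}\Big(\int|\nabla u_\eta|^2d\nu_\eta\Big)^{1/2}.$$
It remains to average over $\eta$ and the other couplings, using concavity of the square root. ∎

### 5.2. Walls seen from a sparse set

For a spacing $m$, let $U_z=B\cap(z+m\mathbb Z)$.

**Lemma 5.3.** *For every $\varepsilon>0$ there is a power of two $m$ such that, for all $k\ge1$ and $M=2^km$,*
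$$\operatorname{Av}_z\Phi\big((z,z+M],U_z\big)\le32\beta^2\big((k+1)\varepsilon+\log_2m+1\big).$$

*Proof.* First choose a power of two $n\ge2$ with $Q(n)-Q_\infty\le\varepsilon/3$. Then use Proposition 4.1 to choose $L\ge n$ with $\max_{r<n}a_r(L)\le\varepsilon/3$. Finally choose a power of two $m\ge n$ with $2(2L+1)/m\le\varepsilon/3$.

For integers $a,b$, let
$$\tilde c(a,b)=\operatorname{Av}_z\mathbf E\big[\langle\sigma_{z+a}\sigma_{z+b}\mid\sigma_{|U_z}\rangle^2\big],\qquad\varphi(a,b)=\tilde c(a,b)-c(b-a)\in[0,1].$$
Then $\varphi$ is the average of the expectation appearing in $\Phi$, and it is unchanged when $a$ and $b$ are both shifted by $m$. Let $\varphi_j$ be its mean over $(-2^j,2^j]^2$. We claim that
$$\varphi_j\le\varepsilon\quad\text{whenever }2^j\ge m.\tag{5.1}$$

The mean of $\tilde c$ over $I\times I$ is the averaged square overlap on $z+I$ of two samples that are conditionally independent given their common restriction to $U_z$. By convexity, the mean for $I=(-2^j,2^j]$ is at most the average of the corresponding means for its consecutive blocks of length $n$.

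Let $a<b$ lie in one such block, with $\operatorname{dist}(a,m\mathbb Z)>L$. Then $[z+a-L,z+a+L]$ avoids $U_z$, so
$$\tilde c(a,b)\le\operatorname{Av}_x\mathbf E\big[m^L_{x,b-a}(\sigma)^2\big]=c(b-a)+a_{b-a}(L).$$
The pairs with a point within distance $L$ of $m\mathbb Z$ form a proportion at most $2(2L+1)/m$. Therefore
$$\varphi_j\le Q(n)+\tfrac23\varepsilon-Q(2^{j+1})\le\varepsilon,$$
which is (5.1).

A pair $a\le0<b$ with $2^{j-1}<b-a\le2^j$ lies in $(-2^j,2^j]^2$ and has variance at most $4\beta^24^{-j}$. All such pairs together contribute at most $16\beta^2\varphi_j$ to $\operatorname{Av}_z\Phi$. The same holds at the right end of the interval, because $m$ divides $M$.

The pairs of $\partial(z,z+M]$ that are longer than $M$ have total variance at most $2\beta^2$. We conclude by summing over $0\le j\le\log_2M$, using $\varphi_j\le1$ when $2^j<m$ and (5.1) otherwise. ∎

### 5.3. Proof of Proposition 5.1

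Take $\varepsilon,m,k,M$ as in Lemma 5.3. For two independent samples, set
$$\tau_i=\sigma_{z+im}\sigma'_{z+im},\qquad 1\le i\le2^k.$$
For $1\le t\le2^k$, let $F_t=(z+tm,z+tm+M]$. Reversing $\sigma$ in $F_t$ turns $\tau$ into the sequence $\tau^t$ whose entries with $i>t$ are reversed.

We detect this wall with the square function $S_t$ of Appendix A. Fix the couplings and $\sigma'$, and apply (2.2) to the laws $P^{F_t}$ and $P$ on $U_z$, with the function $S_t/2$. Averaging over $t$, and using Jensen's inequality and (A.1), we get
$$2^{-k}\sum_t\tfrac12\,\mathbf E\big[S_t(\tau^t)\big]\le2^{-k}\sum_t\mathbb E\,\mathrm H(P^{F_t}|P)+\log2.\tag{5.2}$$

Let $\bar\tau_D$ be the mean of $\tau$ on a dyadic interval $D$. The overlap on an interval of length $m|D|$ is the mean of $m$ translates in $z$ of $\bar\tau_D$. Hence
$$\operatorname{Av}_z\mathbf E|\bar\tau_D|^3\ge\big(\operatorname{Av}_z\mathbf E[\bar\tau_D^2]\big)^{3/2}\ge Q(m|D|)^{3/2}\ge Q_\infty^{3/2}.$$
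By (A.2), the average over $z$ of the left side of (5.2) is at least $kQ_\infty^{3/2}/32$.

Since $U_{z+tm}=U_z$, Lemmas 5.2 and 5.3 apply to every term on the right. Together with (4.1), they give
$$\frac k{32}\,Q_\infty^{3/2}\le C\beta^2\sqrt{(1+\log M)\big((k+1)\varepsilon+\log_2m+1\big)}+\log2,$$
where $C$ is an absolute constant. Dividing by $k$ and letting $k\to\infty$, we find $Q_\infty^{3/2}\le32C\beta^2\sqrt\varepsilon$. Since $\varepsilon$ is arbitrary, $Q_\infty=0$. ∎

## 6. Absence of order

We first pass from free boundary conditions to arbitrary surroundings.

**Proposition 6.1.** *Let $\delta(b)$ be the supremum of $\mathbf E[q_B^2]$ over systems with $|B|=b$ and two copies $\sigma,\sigma'$. Then $\delta(b)\to0$ as $b\to\infty$.*

*Proof.* Consider any sequence of such systems with $|B|\to\infty$. By conditional independence of the copies,
$$\mathbf E[\sigma_x\sigma_{x+r}\sigma'_x\sigma'_{x+r}]=\mathbf E\big[m^L_{x,r}(\sigma)\,m^L_{x,r}(\sigma')\big].$$
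We average over $x$ and let $L\to\infty$. Proposition 4.1 shows that the result is $c(r)$, so that $\operatorname{Av}_z\mathbf E[q^2_{(z,z+n]}]=Q(n)$.

Up to an error $O(n/|B|)$, $q_B$ is the mean over $z$ of $q_{(z,z+n]}$. Hence $\lim\mathbf E[q_B^2]\le Q(n)$ for every $n$, and this limit is $0$ by Proposition 5.1. Since the sequence was arbitrary, $\delta(b)\to0$. ∎

### 6.1. Proof of Theorem 3.1

Fix $b$ with $e^3\sqrt{\delta(b)}\le\varepsilon/8$, and put $h_0=1/b$. We may assume $N\ge\max(2b,8b/\varepsilon)$. For $|\lambda|\le1/b$, let $\langle\cdot\rangle_\lambda$ be the two-replica measure tilted by $e^{\lambda Nq_N}$.

Let $B\subset\Lambda_N$ be an interval of length $b$. Removing the field and the tilt inside $B$ changes probabilities by a factor at most $e^6$, and produces a system. So $\mathbb E\langle q_B^2\rangle_\lambda\le e^6\delta(b)$.

Splitting $\Lambda_N$ into such intervals and a remainder gives $\mathbb E\langle|q_N|\rangle_\lambda\le\varepsilon/4$. Integration in $\lambda$ then yields
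$$\mathbb E\log\big\langle e^{\pm Nq_N/b}\big\rangle^\xi_{N,h}\le\frac{\varepsilon N}{4b}.$$

The derivative of this logarithm in each coupling is bounded by $4$, and the couplings have total variance at most $4\beta^2N$. By (2.3), the logarithm exceeds $\varepsilon N/(2b)$ with probability at most $e^{-cN}$. Outside this event, Markov's inequality bounds the Gibbs probability of $\{\pm q_N\ge\varepsilon\}$ by $e^{-\varepsilon N/(2b)}$.

The last assertion follows from $N^{-1}\sum_x\langle\sigma_x\rangle^2=\langle q_N\rangle$. ∎

### 6.2. Proof of Theorem 3.2

The case $|S|=1$ follows from Theorem 3.1. The case $|S|=2$ follows from Proposition 4.1 with $B=\Lambda_N$, because $\langle\sigma_x\sigma_{x+r}\rangle^\xi_{N,0}$ is the Gibbs average of $m^L_{x,r}(\sigma)$.

In general, let $A\supset S\cup\{0\}$ be an interval. Take any sequence of pairs $(N,\xi)$ with $N\to\infty$, and let $x$ be uniform among the sites with $A+x\subset\Lambda_N$. Let $\pi,\pi'$ be the marginals on $A+x$ of the two Gibbs measures, computed with the couplings inside $A+x$ set to zero. We view them as measures on $\{\pm1\}^A$.

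The true marginals are the tilts $\pi_t,\pi'_t$ by $\exp(\sum_{e\subset A}t_e\sigma_e)$, where $t$ is a non-degenerate Gaussian vector independent of $(\pi,\pi')$.

By compactness, $(\pi,\pi')$ converges in law along a subsequence. By the two cases already treated, the limit satisfies almost surely
$$\pi_t(\sigma_e)=\pi'_t(\sigma_e)\quad\text{for all pairs }e\subset A,\qquad\pi_t(\sigma_0)=\pi'_t(\sigma_0)=0.$$
This holds for almost every $t$, and hence for all $t$ by continuity.

The first identity says that the logarithmic Laplace transforms of $(\sigma_e)_{e\subset A}$ under $\pi$ and $\pi'$ have the same gradient. So all even moments agree. The second identity, differentiated in $t$ after removing the normalization, says that all odd moments vanish. Thus $\pi=\pi'$ in every subsequential limit, which proves the theorem. ∎

### 6.3. Proof of Theorem 3.3

Take any sequence of pairs $(r,N)$ with $r\to\infty$ and $N\ge2r$, and let $|B|=\lfloor N/2\rfloor$. By rotation invariance,
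$$T(L)=\lim\mathbf E\big[(\langle s_x\rangle^\sigma_{[x-L,x+L]})^2\big]$$
does not depend on $x$. By Jensen's inequality, $\lim\mathbb E[\langle\sigma_1\sigma_{1+r}\rangle^2]\le T(L)$ for every $L$.

Let $n\le L$ and $I=[z-2L,z+2L]$. Let $\tilde q$ be the overlap on $(z,z+n]$ of two independent samples of $\langle\cdot\rangle^\sigma_I$. For $x\in(z,z+n]$ we have
$$[x-L,x+L]\subset I\subset[x-3L,x+3L].$$
The second inclusion gives $T(3L)\le\operatorname{Av}_z\mathbf E[\tilde q]$. The first, together with Proposition 4.1, gives $\limsup_L\operatorname{Av}_z\mathbf E[\tilde q^2]\le Q(n)$. So $\inf_LT(L)\le\sqrt{Q(n)}$ for all $n$, and Proposition 5.1 concludes the proof. ∎

## 7. Low temperature: lower bound on the ordering length

Let $\mu$ be a probability on a finite set, and let $v$ map this set into the unit ball of $\mathbb R^d$. Put
$$Z(g)=\sum_\sigma\mu(\sigma)e^{g\cdot v(\sigma)},\qquad R=v(\sigma)\cdot v(\sigma').$$
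In Sections 7.1 and 7.2, $\langle\cdot\rangle$ is the average over two independent samples of the associated Gibbs measure.

### 7.1. Fractional moment interpolation

The next lemma is a two-replica counterpart of the interpolation in [3, Section 7.1]. The correlation between the environments of the two replicas is compensated by a quadratic term.

**Lemma 7.1.** *If $g$ has law $\mathcal N(0,K\,\mathrm{Id})$ and $0<\theta\le1$, then*
$$\mathbb E\big[Z^{2\theta}\langle e^{-\theta KR}\rangle^\theta\big]\le\big(\mathbb E[Z^\theta]\big)^2.$$

*Proof.* For $t\in[0,1]$, let $g,g'$ be jointly Gaussian, each with this law, and with $\mathbb E[g_ig'_j]=tK\delta_{ij}$. Define
$$Z_t=\sum_{\sigma,\sigma'}\mu(\sigma)\mu(\sigma')\exp\big(g\cdot v(\sigma)+g'\cdot v(\sigma')-t\theta KR\big).$$
Let $\pi$ be the corresponding measure on pairs and $\bar\pi$ the product of its marginals. Gaussian integration by parts gives
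$$\begin{aligned}\frac d{dt}\mathbb E[Z_t^\theta]&=K\,\mathbb E\Big[Z_t^\theta\big(\theta\pi(R)+\theta(\theta-1)\bar\pi(R)-\theta^2\pi(R)\big)\Big]\\&=K\theta(1-\theta)\,\mathbb E\big[Z_t^\theta(\pi(R)-\bar\pi(R))\big].\end{aligned}$$

Now $\log(\pi/\bar\pi)$ equals $-t\theta KR$ plus a function of $\sigma$ and a function of $\sigma'$. Therefore
$$0\le\mathrm H(\pi|\bar\pi)+\mathrm H(\bar\pi|\pi)=-t\theta K\big(\pi(R)-\bar\pi(R)\big).$$
So $\mathbb E[Z_1^\theta]\le\mathbb E[Z_0^\theta]$, which is the claim. ∎

### 7.2. Positivity of the overlap

We deduce a version of Talagrand's positivity principle [20, Section 6.6]. For arbitrary $\mu$, that principle is usually obtained after adding a perturbation to the Hamiltonian [17]. For mean-field models it also follows from bounds on coupled replicas, see [5] and, for the method, [18]. Here $\mu$ is arbitrary and no perturbation is needed. We write $R_-=\max(-R,0)$.

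**Proposition 7.2.** *There are absolute constants $C,b_0$ such that, if $g$ has law $\mathcal N(0,b\,\mathrm{Id})$ with $b\ge b_0$, then*
$$\mathbb E\langle R_-\rangle\le C\,\frac{\log\log b}{\log b}.$$

*Proof.* The function $f(\lambda)=\lambda^{-1}\log\langle e^{-\lambda R}\rangle$ is non-decreasing on $(0,\infty)$, with values in $[-1,1]$. Put
$$M=\log b,\qquad\lambda_i=M^{2i},\qquad n=\Big\lfloor\frac{\log b}{6\log M}\Big\rfloor.$$
For some $1\le i\le n$ we have $\mathbb E[f(\lambda_{i+1})-f(\lambda_i)]\le2/n$.

Let $K=\lambda_i\lambda_{i+1}\le b$. Write $g=g'+g''$ with independent Gaussian terms, where $g''$ has covariance $K\,\mathrm{Id}$. We absorb $g'$ into $\mu$ and write $\mathbb E''$ for the average over $g''$.

Take $\theta=\lambda_i/K$ and $Y=Z^{2\theta}/\mathbb E''[Z^{2\theta}]$. Lemma 7.1 gives $\mathbb E''[Ye^{\theta\lambda_if(\lambda_i)}]\le1$, so $\mathbb E''[Yf(\lambda_i)]\le0$ by Jensen's inequality.

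Since $|\nabla Y|\le2\theta Y$ and $\theta^2K=M^{-2}$, the Poincaré inequality gives $\operatorname{Var}''Y\le4M^{-2}(1+\operatorname{Var}''Y)$. Thus $\operatorname{Var}''Y\le8M^{-2}$ for large $b$, and
$$\mathbb E''[f(\lambda_i)]\le\mathbb E''|Y-1|\le3/M.$$

The gradient of $f(\lambda_{i+1})$ in $g$ has norm at most $4/\lambda_{i+1}$, so $\operatorname{Var}''f(\lambda_{i+1})\le16/M^2$. Combining the three estimates, we obtain
$$\mathbb E\big[\max(f(\lambda_{i+1}),0)\big]\le\frac4M+\frac2n+\frac3M.$$
Finally, by Jensen's inequality,
$$\langle R_-\rangle\le\frac1\lambda\log\big(1+\langle e^{-\lambda R}\rangle\big)\le\max(f(\lambda),0)+\frac{\log2}\lambda.$$
Taking $\lambda=\lambda_{i+1}$ completes the proof. ∎

### 7.3. Proof of Theorem 3.4

Let $n=\lfloor\sqrt\beta/2\rfloor$. Split an interval $I\subset\Lambda_N$ into $\min(n,|I|)$ intervals $A$ whose lengths differ by at most one. Their proportions $p_A=|A|/|I|$ are at least $1/(2n)$.

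Let $A\ne A'$ be two of them. Each coupling between $A$ and $A'$ is the sum of a Gaussian variable of variance $\beta^2/|I|^2$ and an independent remainder. We absorb the remainders and all other terms into $\mu$, and take
$$v(\sigma)=(|A||A'|)^{-1/2}(\sigma_x\sigma_y)_{x\in A,\,y\in A'}.$$
Then $R=q_Aq_{A'}$ and $b=\beta^2p_Ap_{A'}\ge\beta$. Proposition 7.2 gives
$$\mathbb E\langle(q_Aq_{A'})_-\rangle\le\eta:=C\,\frac{\log\log\beta}{\log\beta}.$$

Since $q_I=\sum_Ap_Aq_A$,
$$\Big(\sum_Ap_A|q_A|-|q_I|\Big)^2\le\Big(\sum_Ap_A|q_A|\Big)^2-q_I^2=2\sum_{A\ne A'}p_Ap_{A'}(q_Aq_{A'})_-.$$
Hence $\mathbb E\langle|q_I|\rangle\ge\sum_Ap_A\mathbb E\langle|q_A|\rangle-\sqrt{2\eta}$.

If $|I|\le n^{j+1}$, every piece has length at most $n^j$. For a single site $|q_A|=1$. By induction,
$$\mathbb E\langle|q_N|\rangle\ge1-\Big\lceil\frac{\log N}{\log n}\Big\rceil\sqrt{2\eta},$$
which is the desired bound. ∎

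## Appendix A. Dyadic estimates

Let $\tau\in\{\pm1\}^{2^k}$, and let $D$ range over the dyadic subintervals of $\{1,\dots,2^k\}$ with $|D|\ge2$. Write $\bar\tau_D$ for the mean of $\tau$ on $D$, and $D^-,D^+$ for the left and right halves of $D$. Set
$$\Delta_D(\tau)=\tfrac12(\bar\tau_{D^-}-\bar\tau_{D^+}),\qquad S_t(\tau)=\sum_{D\ni t}\Delta_D(\tau)^2.$$
Recall that $\tau^t$ is obtained by reversing the entries with index larger than $t$.

**Lemma A.1.** *For every $\tau$,*
$$2^{-k}\sum_te^{S_t(\tau)/2}\le2,\tag{A.1}$$
$$\sum_tS_t(\tau^t)\ge\frac1{16}\sum_D|D|\,|\bar\tau_D|^3.\tag{A.2}$$

*Proof.* Let $t$ be uniform. The means of $\tau$ on the decreasing dyadic intervals containing $t$ form a martingale bounded by $1$, with increments $\pm\Delta_D$. So, given $t\in D$, the expected sum of $\Delta_{D'}^2$ over the intervals $D'\subset D$ containing $t$ is at most $1$.

We expand $S_t^p$, order the $p$ intervals by inclusion, and apply this bound $p$ times, starting with the smallest interval. This shows that $S_t^p$ has mean at most $p!$. Summing the exponential series gives (A.1).

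For (A.2), let $t_0$ be the last index of $D^-$. Then
$$\Delta_D(\tau^{t_0})=\bar\tau_D,\qquad|\Delta_D(\tau^t)-\Delta_D(\tau^{t_0})|\le\frac{2|t-t_0|}{|D|}.$$
There are at least $|D||\bar\tau_D|/4$ indices $t\in D$ with $0\le t-t_0\le|D||\bar\tau_D|/4$. For each of them $|\Delta_D(\tau^t)|\ge|\bar\tau_D|/2$. Summing over $D$ gives (A.2). ∎

## References

[1] M. Aizenman, J. Wehr, *Rounding effects of quenched randomness on first-order phase transitions*, Comm. Math. Phys. 130 (1990).

[2] L.-P. Arguin, C. M. Newman, D. L. Stein, J. Wehr, *Fluctuation bounds for interface free energies in spin glasses*, J. Stat. Phys. 156 (2014).

[3] Q. Berger, F. L. Toninelli, *Hierarchical pinning model in correlated random environment*, arXiv preprint (2011).

[4] M. Campanino, E. Olivieri, A. C. D. van Enter, *One-dimensional spin glasses with potential decay $1/r^{1+\varepsilon}$. Absence of phase transitions and cluster properties*, Comm. Math. Phys. 108 (1987).

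[5] W.-K. Chen, *Variational representations for the Parisi functional and the two-dimensional Guerra–Talagrand bound*, arXiv:1501.06635.

[6] F. J. Dyson, *Existence of a phase-transition in a one-dimensional Ising ferromagnet*, Comm. Math. Phys. 12 (1969).

[7] A. C. D. van Enter, J. L. van Hemmen, *Absence of phase transitions in certain one-dimensional long-range random systems*, J. Stat. Phys. 39 (1985).

[8] J. Fröhlich, T. Spencer, *The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy*, Comm. Math. Phys. 84 (1982).

[9] J. Fröhlich, B. Zegarliński, *The high-temperature phase of long-range spin glasses*, Comm. Math. Phys. 110 (1987).

[10] A. Gandolfi, C. M. Newman, D. L. Stein, *Exotic states in long-range spin glasses*, Comm. Math. Phys. 157 (1993).

[11] G. Giacomin, H. Lacoin, F. L. Toninelli, *Marginal relevance of disorder for pinning models*, arXiv:0811.0723.

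[12] G. Kotliar, P. W. Anderson, D. L. Stein, *One-dimensional spin-glass model with long-range random interactions*, Phys. Rev. B 27 (1983).

[13] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[14] L. Leuzzi, G. Parisi, F. Ricci-Tersenghi, J. J. Ruiz-Lorenzo, *Infinite volume extrapolation in the one-dimensional bond diluted Lévy spin-glass model near its lower critical dimension*, Phys. Rev. B 91 (2015).

[15] A. Montanari, *Estimating random variables from random sparse observations*, Eur. Trans. Telecommun. 19 (2008).

[16] M. A. Moore, *The ordered phase of the one-dimensional Ising spin glass with long-range interactions*, arXiv:1005.0561.

[17] D. Panchenko, *A note on Talagrand's positivity principle*, arXiv:0708.2453.

[18] D. Panchenko, M. Talagrand, *On the overlap in the multiple spherical SK models*, arXiv:math/0604082.

[19] B. Simon, A. D. Sokal, *Rigorous entropy-energy arguments*, J. Stat. Phys. 25 (1981).

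[20] M. Talagrand, *Spin Glasses: A Challenge for Mathematicians*, Springer, 2003.

[21] D. J. Thouless, *Long-range order in one-dimensional Ising systems*, Phys. Rev. 187 (1969).
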